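# Short proofs of Eckhardt's theorems on strongly quasidiagonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckhardt proved that some group $\mathbb Z^3\rtimes\mathbb Z^2$ is strongly quasidiagonal without being virtually nilpotent, and that no group $\mathbb Z^d\rtimes\mathbb Z$ is. We give short, complete proofs of both theorems. The only substantial result we quote is Voiculescu's Weyl–von Neumann theorem, which the original proof also uses.

## 1. Introduction

A representation $\sigma$ of a C\*-algebra $\mathcal A$ on $H$ is *quasidiagonal* if, for all finite sets $F\subset\mathcal A$ and $\Omega\subset H$ and all $\varepsilon>0$, there is a finite-rank projection $P$ with
$$\|[P,\sigma(a)]\|<\varepsilon\quad(a\in F),\qquad \|P\xi-\xi\|<\varepsilon\quad(\xi\in\Omega).$$
The algebra is *strongly quasidiagonal* if all its representations are quasidiagonal. A unital C\*-algebra is *finite* if all its isometries are unitary.

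Hadwin [H] asked which groups have strongly quasidiagonal C\*-algebras. Eckhardt [E2, Theorems 2.4 and 3.3] proved the following.

**Theorem A.** *There is a semidirect product $G=\mathbb Z^3\rtimes\mathbb Z^2$ that is not virtually nilpotent and for which $C^*(G)$ is strongly quasidiagonal.*

**Theorem B.** *For $G=\mathbb Z^d\rtimes_\alpha\mathbb Z$, the following are equivalent.*

1. *$G$ is virtually nilpotent.*
2. *$C^*(G)$ is strongly quasidiagonal.*
3. *Every quotient of $C^*(G)$ is finite.*

### Previous proofs

The proof of Theorem A in [E2] rests on Berend's classification of the commutative semigroups of toral endomorphisms whose orbits are all finite or dense [Bd]. It also quotes Dirichlet's unit theorem, the Archbold–Spielberg theorem [AS], residual finiteness of polycyclic groups, Bekka's theorem on residual finite-dimensionality, and Voiculescu's theorem.

The proof of Theorem B in [E2] uses Hadwin's characterization of strongly quasidiagonal crossed products by $\mathbb Z$ [H, Theorem 25] to pass to Diophantine approximation. It then uses Cook's theorem on fractional parts of polynomials for (1)⇒(2). For (3)⇒(1) it uses the Khintchine–Pollington–de Mathan theorem on lacunary sequences, and a variant credited to Tao for non-real eigenvalues.

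The implication (1)⇒(2) also follows from the more general and harder theorems of [E1] and [EGM]. I know of no later proof of Theorem A or of (3)⇒(1). The recent papers [EW] and [M] quote these results from [E2].

### What is new

The statements are Eckhardt's. The contribution is a proof of both, at full strength, that quotes none of the theorems above except Voiculescu's. There are three simplifications.

* **One criterion serves both theorems.** By Proposition 2, it is enough to exhibit one quasidiagonal representation for each infinite orbit closure. This replaces the appeals to Hadwin's and Bekka's theorems.
* **Two explicit matrices replace Dirichlet's and Berend's theorems.** For Eckhardt's cubic we use the companion matrix $A$ and $A^2-2I$. Their eigenvalues are cyclic permutations of each other. Hence each eigenline is the only expanding direction of some group element, and the required orbit density follows in two short steps.
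* **Theorem B needs no theorems on Diophantine approximation.** Qualitative recurrence suffices in one direction. In the other, a single series with digits $0$ and $1$ handles real and non-real eigenvalues together and gives an explicit non-unitary isometry.

Several of the techniques are classical, and they are credited where they are used.

## 2. A criterion for strong quasidiagonality

We take representations to be unital, since a zero summand does not affect quasidiagonality. Write $\sigma\sim\rho$ if there are unitaries $W_n$ with $\|W_n\rho(a)W_n^*-\sigma(a)\|\to0$ for all $a$. Directly from the definition, quasidiagonality can be tested on generators and is preserved by direct sums and by $\sim$.

We use two standard forms of Voiculescu's theorem ([V]; see [D, §II.5]). They concern representations of a separable unital C\*-algebra on separable Hilbert spaces.

* **(V1)** For every $\sigma$ there is a direct sum $\rho$ of irreducible representations with $\sigma\sim\rho$.
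* **(V2)** If $\sigma$ and $\rho$ are both injective modulo the compact operators, then $\sigma\sim\rho$.

Every representation is a direct sum of cyclic ones. So by (V1), strong quasidiagonality can be checked on irreducible representations, as observed in [H].

Let $\Gamma\cong\mathbb Z^k$ act on a compact metric space $Y$, and let $u_g$ be the canonical unitaries of $C(Y)\rtimes\Gamma$. A point is *free* if its stabilizer is trivial. The *support* of a representation $\sigma$ of $C(Y)\rtimes\Gamma$ is the support $X\subset Y$ of the spectral measure of $\sigma|_{C(Y)}$. It is closed and invariant, and $\sigma$ can be regarded as a representation of $C(X)\rtimes\Gamma$ that is injective on $C(X)$.

For example, the *orbit representation* $\sigma_x$ on $\ell^2(\Gamma x)$, given by
$$\sigma_x(f)\delta_y=f(y)\delta_y,\qquad \sigma_x(u_g)\delta_y=\delta_{gy},$$
has support $\overline{\Gamma x}$.

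The first lemma combines the usual cut-down argument for free points (compare [AS]) with (V2), as is done for the full torus in [E2].

**Lemma 1.** *Suppose that $X$ has no isolated points and that its free points are dense. Then $\sigma\sim\rho$ for any two representations with support $X$ on separable Hilbert spaces.*

*Proof.* We first show that a \*-homomorphism $\phi$ on $C(X)\rtimes\Gamma$ is injective if it is injective on $C(X)$. The expectation $E(\sum f_gu_g)=f_e$ is faithful, being the average of the automorphisms $fu_g\mapsto\chi(g)fu_g$ over $\chi\in\widehat\Gamma$.

Let $a=\sum f_gu_g$ be a finite sum and let $x\in X$ be free. Choose a continuous $h:X\to[0,1]$ with $h(x)=1$ and with support so small that $hu_gh=0$ for each $g\ne e$ occurring in $a$. Then $hah=h^2f_e\in C(X)$, so
$$|f_e(x)|\le\|hah\|=\|\phi(hah)\|\le\|\phi(a)\|.$$
By density, $\|E(a)\|\le\|\phi(a)\|$ for every $a$ in the crossed product. Thus $\phi(a)=0$ implies $E(a^*a)=0$, and so $a=0$.

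Now let $0\ne f\in C(X)$. The open set $\{|f|>\|f\|/2\}$ is infinite, so it contains arbitrarily many disjoint nonempty open sets. Its spectral subspace for $\sigma$ is therefore infinite-dimensional, and $\sigma(f)$ is not compact. Taking $\phi$ to be $\sigma$ followed by the Calkin map, we see that $\sigma$ is injective on $C(X)\rtimes\Gamma$ modulo the compacts. The same holds for $\rho$, so (V2) applies. ∎

**Proposition 2.** *Suppose that for every $x\in Y$ with infinite orbit:*

* *(a) $x$ is free and is not isolated in $\overline{\Gamma x}$;*
* *(b) some quasidiagonal representation on a separable Hilbert space has support $\overline{\Gamma x}$.*

*Then $C(Y)\rtimes\Gamma$ is strongly quasidiagonal.*

*Proof.* Let $\sigma$ be irreducible with support $X$, and let $(V_n)$ be a countable base of nonempty open subsets of $X$. The spectral projection of $\Gamma V_n$ is nonzero and commutes with $\sigma$, so it equals $1$. Hence $\bigcap_n\Gamma V_n$ has spectral projection $1$ and contains a point $x$. Then $X=\overline{\Gamma x}$.

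If $X$ is finite, a finite-index subgroup of $\Gamma$ fixes it pointwise. By Schur's lemma, $\sigma$ sends this subgroup to scalars. So the image of $\sigma$ is finite-dimensional, and therefore so is its Hilbert space.

If $X$ is infinite, Lemma 1 applies by (a), and $\sigma$ is quasidiagonal by (b). ∎

We apply this with $Y=\mathbb T^d=\mathbb R^d/\mathbb Z^d$. If $g\in\Gamma$ acts on $\mathbb Z^d$ by the matrix $\alpha_g$, the Fourier transform gives
$$C^*(\mathbb Z^d\rtimes\Gamma)=C(\mathbb T^d)\rtimes\Gamma,$$
where $g$ acts on $\mathbb T^d$ by the inverse transpose of $\alpha_g$. We also need the following observation.

> $(*)$ If $\mathbb Z^d\rtimes\Gamma$ is virtually nilpotent, then each $\alpha_g$ has a unipotent positive power.

Indeed, a nilpotent subgroup of finite index contains $g^m$ and $m\mathbb Z^d$ for some $m\ge1$. Taking the commutator with $g^m$ acts on $m\mathbb Z^d$ as $\alpha_g^m-I$, so this matrix is nilpotent.

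## 3. Proof of Theorem A

The cubic $t^3+t^2-2t-1$ has no rational root, so it is irreducible over $\mathbb Q$. Its roots are $\theta_j=2\cos(2^j\pi/7)$ for $j=1,2,3$:
$$\theta_1\approx1.247,\qquad\theta_2\approx-0.445,\qquad\theta_3\approx-1.802.$$
Their product is $1$, and $t\mapsto t^2-2$ permutes them cyclically. Put
$$A=\begin{pmatrix}0&1&0\\0&0&1\\1&2&-1\end{pmatrix},\qquad B=A^2-2I,\qquad\Gamma=\langle A,B\rangle.$$
In the basis $v_j=(1,\theta_j,\theta_j^2)^{\mathsf T}$ we have
$$A=\operatorname{diag}(\theta_1,\theta_2,\theta_3),\quad B=\operatorname{diag}(\theta_2,\theta_3,\theta_1),\quad (AB)^{-1}=\operatorname{diag}(\theta_3,\theta_1,\theta_2).$$
In particular, $\Gamma\subset SL_3(\mathbb Z)$. Write $gv_j=\lambda_j(g)v_j$ for $g\in\Gamma$. We record three facts.

**(i)** *For each $j$, some $g\in\Gamma$ expands $v_j$ and contracts the other two basis vectors.* For $j=1,2,3$, take $B^{-1}$, $A^{-1}$, $AB$ respectively.

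**(ii)** *$\Gamma\cong\mathbb Z^2$.* Suppose $A^mB^n=I$ with $(m,n)\neq(0,0)$. The first diagonal entry gives $|\theta_1|^m|\theta_2|^n=1$, forcing $mn>0$. The third gives $|\theta_3|^m|\theta_1|^n=1$, forcing $mn<0$.

**(iii)** *Each $\lambda_j$ is injective.* The entries of $v_j$ are linearly independent over $\mathbb Q$, so $(g-I)v_j=0$ forces $g=I$.

Let $\Gamma$ act on $\mathbb T^3$ by matrix multiplication. Call the points of $\mathbb Q^3/\mathbb Z^3$ *rational*. They have finite orbits. Every other point is free, because by (iii) the matrix $g-I$ is invertible over $\mathbb Q$ for $g\ne I$.

The next lemma is a special case of Berend's theorem. Its two-step outline goes back to Furstenberg [F1], and the intersection argument in Step 2 is adapted from Boshernitzan's proof for the circle [Bo].

**Lemma 3.** *Every non-rational point of $\mathbb T^3$ has a dense $\Gamma$-orbit.*

*Proof.* Call a subset of $\mathbb T^3$ *admissible* if it is closed and invariant under a finite-index subgroup of $\Gamma$. If $Z$ and $Z'$ are admissible and $r$ is rational, then $Z\cap Z'$, the translate $Z-r$, and the set of differences $Z-Z$ are admissible.

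*Step 1. An admissible set $Z$ containing $0$ as a non-isolated point equals $\mathbb T^3$.*

Let $\Lambda$ be a finite-index subgroup preserving $Z$, and let $\widetilde Z\subset\mathbb R^3$ be the preimage of $Z$. Choose nonzero $y_n\in\widetilde Z$ with $y_n\to0$. After passing to a subsequence, there is a fixed $j$ such that the $v_j$-coordinate $c_n$ of $y_n$ satisfies $0<|c_n|<1$.

Take $g$ as in (i), and replace it by a positive power lying in $\Lambda$. Choose $k_n\ge0$ with
$$1\le|\lambda_j(g)^{k_n}c_n|<|\lambda_j(g)|.$$
The other two coordinates of $g^{k_n}y_n$ tend to $0$. So a subsequence converges to a point $cv_j\in\widetilde Z$ with $c\ne0$.

By (ii) and (iii), $\{\lambda_j(h^2):h\in\Lambda\}$ is a non-cyclic subgroup of $\mathbb R_{>0}$, and hence is dense in it. So $\widetilde Z$ contains the ray $\{tcv_j:t>0\}$. This ray is dense modulo $\mathbb Z^3$, as in Kronecker's theorem: the entries of $v_j$ are rationally independent, so every nontrivial character of $\mathbb T^3$ has mean zero along the ray. Thus $Z=\mathbb T^3$.

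*Step 2.* Let $X$ be the orbit closure of a non-rational point. If $X$ contains a rational point $r$, then $r$ is not in the orbit and so is not isolated in $X$. Step 1, applied to $X-r$, gives $X=\mathbb T^3$.

Suppose instead that $X$ contains no rational point. Any nonempty admissible $Z\subset X$ then consists of free points, so it is infinite. By compactness, $0$ is not isolated in $Z-Z$, so $Z-Z=\mathbb T^3$ by Step 1. Hence $Z\cap(Z-r)$ is nonempty and admissible for every rational $r$.

List the rational points as $r_1,r_2,\dots$, and set
$$X_0=X,\qquad X_n=X_{n-1}\cap(X_{n-1}-r_n).$$
These are nested nonempty compact sets, so they have a common point $y$. Then $X$ contains the dense set $\{y+r_n:n\ge1\}$. So $X=\mathbb T^3$, contrary to the assumption that it has no rational point. ∎

*Proof of Theorem A.* Let $G=\mathbb Z^3\rtimes\Gamma$, with $\Gamma$ acting on $\mathbb Z^3$ by inverse transposes. Then $C^*(G)=C(\mathbb T^3)\rtimes\Gamma$ for the action above. No positive power of $A$ is unipotent, so $G$ is not virtually nilpotent by $(*)$.

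Every point with infinite orbit is free, and its orbit is dense by Lemma 3. This gives condition (a) of Proposition 2. For (b), take $\bigoplus_r\sigma_r$, summed over the rational points. It has support $\mathbb T^3$, and it is quasidiagonal because its summands are finite-dimensional. ∎

*Remark.* The groups $G\times\mathbb Z^{m-3}\times\mathbb Z^{n-2}$ give examples of the form $\mathbb Z^m\rtimes\mathbb Z^n$ for all $m\ge3$ and $n\ge2$, since the extra factors act by scalars in every irreducible representation.

## 4. Proof of Theorem B

Let $T$ be the inverse transpose of $\alpha$, so that $C^*(G)=C(\mathbb T^d)\rtimes_T\mathbb Z$. For a point $x$ with infinite orbit, write $x_n=T^nx$. The orbit representation $\sigma_x$ acts on $\ell^2(\mathbb Z)$, and is generated by the operators
$$U\delta_n=\delta_{n+1},\qquad f\delta_n=f(x_n)\delta_n\quad(f\in C(\mathbb T^d)).$$

### (1) ⇒ (2)

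The next lemma uses Furstenberg's argument for recurrence in group extensions [F2, Chapter 1].

**Lemma 4.** *If $S\in GL_d(\mathbb Z)$ is unipotent, every $x\in\mathbb T^d$ is recurrent: $S^{n_i}x\to x$ for some $n_i\to+\infty$.*

*Proof.* Put $D=S-I$. The point $D^dx=0$ is recurrent, so it suffices to show that $x$ is recurrent whenever $Dx$ is.

Suppose $S^{n_i}Dx\to Dx$. Passing to a subsequence, we may assume $S^{n_i}x\to x+z$ for some $z$. Applying $D$ gives $Dz=0$, that is, $Sz=z$. Hence $S^{n_i}(x+kz)\to x+(k+1)z$ for every $k$.

The set of subsequential limits of $(S^nx)_{n\ge0}$ is closed and $S$-invariant, so by induction it contains $x+kz$ for all $k\ge1$. By the pigeonhole principle, $kz$ comes arbitrarily close to $0$. So this set contains $x$. ∎

Assume (1), and let $x$ have infinite orbit. By $(*)$, some $T^m$ with $m\ge1$ is unipotent. Lemma 4, applied to $T^m$ and $T^{-m}$, shows that $x_n$ returns arbitrarily close to $x$ both as $n\to+\infty$ and as $n\to-\infty$. In particular, condition (a) of Proposition 2 holds. For (b), we show that $\sigma_x$ is quasidiagonal by closing a long orbit segment into a loop. This is Berg's technique [Bg]; compare [S].

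Fix a finite set $F\subset C(\mathbb T^d)$ of real functions and an integer $L\ge1$. Choose $p<-2L$ and $q>L$ with $x_p$ and $x_q$ so close to $x$ that
$$|f(x_{p+j})-f(x_{q+j})|\le 1/L\qquad(f\in F,\ 0\le j\le L).$$
Define
$$\eta_n=\delta_n\quad(p+L\le n\le q),\qquad \eta_{q+j}=\cos\frac{j\pi}{2L}\,\delta_{q+j}+\sin\frac{j\pi}{2L}\,\delta_{p+j}\quad(0\le j\le L).$$
The vectors $\eta_n$ with $p+L\le n<q+L$ are orthonormal, and $\eta_{q+L}=\eta_{p+L}$. Let $P$ be the projection onto their span. It fixes $\delta_n$ for $|n|\le L$.

The error vector $U\eta_n-\eta_{n+1}$ vanishes for $n<q$. For $n=q+j$ with $0\le j<L$, it is supported on $\{p+j+1,\,q+j+1\}$ and has norm at most $\pi/(2L)$. These errors are mutually orthogonal, so $\|(1-P)UP\|\le\pi/(2L)$. Applying $U^*$ to the error vectors gives the same bound for $(1-P)U^*P$.

Likewise, for $f\in F$, the error $f\eta_n-f(x_n)\eta_n$ vanishes for $n<q$. For $n=q+j$ it is a multiple of $\delta_{p+j}$ of norm at most $1/L$. So $\|(1-P)fP\|\le1/L$.

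Since $\|[P,a]\|=\max\{\|(1-P)aP\|,\|(1-P)a^*P\|\}$, the commutators of $P$ with $U$ and with the elements of $F$ have norm less than $2/L$. Letting $L\to\infty$ shows that $\sigma_x$ is quasidiagonal. Proposition 2 now gives (2).

### (2) ⇒ (3)

This implication is standard. Represent a nonzero quotient faithfully, and let $v$ be an isometry in it. Given a vector $\xi$, choose finite-rank projections $P_n$ with $\|[P_n,v]\|\to0$ and $P_n\xi\to\xi$. For the square matrices $v_n=P_nvP_n$, the products $v_n^*v_n$ and $v_nv_n^*$ have the same eigenvalues, so
$$\|P_n-v_nv_n^*\|=\|P_n-v_n^*v_n\|\to0.$$
Thus $\|P_n(1-vv^*)P_n\|\to0$, and $\langle(1-vv^*)\xi,\xi\rangle=0$. As $\xi$ was arbitrary, $vv^*=1$.

### (3) ⇒ (1)

As in [E2], we look for an orbit that comes from $0$ and then stays away from $0$. We construct it by a two-choice variant of the classical nested-interval method.

**Lemma 5.** *If $T\in GL_d(\mathbb Z)$ has an eigenvalue $\lambda$ with $|\lambda|>1$, there is $x\in\mathbb T^d$ such that $T^{-n}x\to0$ as $n\to+\infty$ and $0\notin K:=\overline{\{T^nx:n\ge0\}}$.*

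*Proof.* Use the Euclidean norm. Scale a complex $\lambda$-eigenvector so that its real part $w$ has length $1/2$. Then $\operatorname{dist}(w,\mathbb Z^d)=1/2$, and $|T^{-n}w|\le C|\lambda|^{-n}$ for a constant $C$. Choose $S=T^m$ with $m\ge1$ so large that $\sum_{k\ge1}|S^{-k}w|\le1/8$.

For any $y\in\mathbb R^d$, at least one of $y$ and $y+w$ is at distance at least $1/4$ from $\mathbb Z^d$. Starting from $y_{-1}=0$, we can therefore choose digits $\varepsilon_n\in\{0,1\}$ successively so that
$$y_n=Sy_{n-1}+\varepsilon_nw\quad\text{satisfies}\quad\operatorname{dist}(y_n,\mathbb Z^d)\ge1/4\qquad(n\ge0).$$
Put
$$v=\sum_{k\ge0}\varepsilon_kS^{-k}w,\qquad x=v+\mathbb Z^d.$$
Then $|T^{-n}v|\le C|\lambda|^{-n}\sum_{k\ge0}|\lambda|^{-mk}\to0$. For $n\ge0$ we also have
$$|S^nv-y_n|=\Big|\sum_{k>n}\varepsilon_kS^{n-k}w\Big|\le1/8,$$
so $\operatorname{dist}(S^nv,\mathbb Z^d)\ge1/8$. Thus $K_0=\overline{\{S^nx:n\ge0\}}$ omits $0$, and so does $K=\bigcup_{0\le j<m}T^jK_0$. ∎

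Assume (3), and suppose that $T$ has an eigenvalue of modulus greater than $1$. Take $x$ and $K$ from Lemma 5. No point $x_{-r}$ with $r\ge1$ lies in $K$. Otherwise its whole forward orbit would lie in $K$, giving $T^{-r}K\subset K$ and hence $0=\lim_k x_{-kr}\in K$.

So the orbit of $x$ is infinite, and the compact sets $K$ and $\{0\}\cup\{x_n:n<0\}$ are disjoint. Choose a continuous $f$ equal to $1$ on the first and to $0$ on the second. Then $Q=\sigma_x(f)$ is the projection onto the closed span of $\{\delta_n:n\ge0\}$. The operator
$$UQ+(1-Q)\in\sigma_x(C^*(G))$$
is an isometry whose range is orthogonal to $\delta_0$. This contradicts (3).

Hence every eigenvalue of $T$ has modulus at most $1$. We finish with Kronecker's classical argument. The characteristic polynomials of $T,T^2,\dots$ have bounded integer coefficients, so there are only finitely many of them. Each eigenvalue of $T$ is nonzero and has finitely many distinct powers, so it is a root of unity. Thus some $T^m$ with $m\ge1$ is unipotent, and so is $\alpha^m$.

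The lower central series of the finite-index subgroup $\mathbb Z^d\rtimes m\mathbb Z$ continues with the groups $(\alpha^m-I)^j\mathbb Z^d$ for $j\ge1$. These are eventually zero, so the subgroup is nilpotent. This proves (1) and completes the proof of Theorem B. ∎

## References

[AS] R. J. Archbold and J. S. Spielberg, *Topologically free actions and ideals in discrete C\*-dynamical systems*, Proc. Edinburgh Math. Soc. 37 (1994), 119–124.

[Bd] D. Berend, *Multi-invariant sets on tori*, Trans. Amer. Math. Soc. 280 (1983), 509–532.

[Bg] I. D. Berg, *On approximation of normal operators by weighted shifts*, Michigan Math. J. 21 (1974), 377–383.

[Bo] M. D. Boshernitzan, *Elementary proof of Furstenberg's Diophantine result*, Proc. Amer. Math. Soc. 122 (1994), 67–70.

[D] K. R. Davidson, *C\*-Algebras by Example*, Fields Institute Monographs 6, Amer. Math. Soc., 1996.

[E1] C. Eckhardt, *Quasidiagonal representations of nilpotent groups*, Adv. Math. 254 (2014), 15–32.

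[E2] C. Eckhardt, *A note on strongly quasidiagonal groups*, J. Operator Theory 73 (2015), 417–424; arXiv:1309.2205.

[EGM] C. Eckhardt, E. Gillaspy and P. McKenney, *Finite decomposition rank for virtually nilpotent groups*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1706.04142.

[EW] C. Eckhardt and J. Wu, *Nuclear dimension and virtually polycyclic groups*, arXiv:2408.07223.

[F1] H. Furstenberg, *Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation*, Math. Systems Theory 1 (1967), 1–49.

[F2] H. Furstenberg, *Recurrence in Ergodic Theory and Combinatorial Number Theory*, Princeton University Press, 1981.

[H] D. Hadwin, *Strongly quasidiagonal C\*-algebras*, with an appendix by J. Rosenberg, J. Operator Theory 18 (1987), 3–18.

[M] M. Moradi, *An induction proof of strong NF for amenable group C\*-algebras*, arXiv:2610.00231.

[S] R. A. Smucker, *Quasidiagonal weighted shifts*, Pacific J. Math. 98 (1982), 173–182.

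[V] D. Voiculescu, *A non-commutative Weyl–von Neumann theorem*, Rev. Roumaine Math. Pures Appl. 21 (1976), 97–113.
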